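\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Def}[The]{Definition}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}[section]
\newtheorem{Exa}[Rem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1.}}

\begin{document}

\title[Formulas for Entropy Solutions without Convexity]{Formulas for Entropy Solutions for Scalar Conservation Laws with Non-Convex Flux Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper deals with solution formulas for one-dimensional scalar conservation laws with initial data in $L^\infty$ and flux functions that need not be convex. There are three results:
\begin{itemize}
\item[(i)] For $C^1$ flux functions with one inflection point, we extend the Lax--Oleinik formula to an alternating sequence of extremal problems over backward paths. Unless the flux is affine on one side of the inflection state, finitely many of these problems give the exact solution at almost every point where the solution differs from that state.
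\item[(ii)] For every locally Lipschitz flux function, a formula of the same kind gives the solution as an increasing limit, with explicit error bounds.
\item[(iii)] The paths cannot be replaced by finitely many real variables: for a $C^2$ flux function, a finite-dimensional inf--sup formula with H\"older kernel exists if and only if the flux is convex or concave.
\end{itemize}
\end{abstract}

\keywords{Formula for entropy solutions, non-convex flux functions, Lax--Oleinik formula, contact discontinuities, viscosity solutions.}
\maketitle

\section{Introduction}
We study solution formulas for the Cauchy problem
\begin{align}
&u_t+f(u)_x=0 \qquad \text{for } (x,t)\in\R\times(0,\infty),\label{CL}\\
&u|_{t=0}=\varphi(x),\label{ID}
\end{align}
where $f$ is locally Lipschitz and $\varphi$ is measurable with values in a compact interval $I=[a,b]$. Entropy solutions are understood in the sense of Kruzhkov \cite{Kr}.

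The classical formulas are due to Hopf \cite{Ho}, Lax \cite{La}, and Oleinik \cite{Ol}. Cao--Chen--Yang \cite{CCY} proved that, if $f\in C^2$ and $f''>0$ almost everywhere, then $u(x,t)$ is a maximum point of
\begin{equation}\label{E}
E(c;x,t)=t\int_0^c f''(s)\big(\varphi(x-tf'(s))-s\big)\dd s .
\end{equation}
Related formulas for $C^1$ convex and for polygonal convex flux functions are in Adimurthi--Ghoshal \cite{AG} and Caginalp \cite{Ca}. Thus the essential restriction is convexity itself. It excludes, for instance, the cubic flux and the Buckley--Leverett flux.

Without convexity, Hopf's second formula covers monotone data \cite{BE}, and Bardi--Faggian \cite{BF} obtained two-sided estimates of Hopf type. Chen--Mourrat \cite{CM} recently found a formula for a bilinear Hamiltonian in several variables with partly convex data. For general data, the primitive of $u$ is the value of a differential game \cite{ES}, an envelope of affine solutions \cite{Ev}, and the limit of various iterations \cite{So,SC,We}. In the other direction, Roos \cite{Ro} proved that, for a smooth flux that is neither convex nor concave, the solution cannot always be selected from the classical characteristics. This leaves open what should replace \eqref{E}, and whether a more elaborate finite-dimensional formula might do so.

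Our aim is to address both questions:
\begin{enumerate}
\item[(i)] {\it One inflection point} (Theorem \ref{A}). The formula of \cite{CCY} is the first member of a sequence of formulas, each of which is exact on a larger range of positive or negative states.
\item[(ii)] {\it General flux functions} (Theorem \ref{B}). We give a formula with an explicit error bound, without any hypothesis on the shape of $f$.
\item[(iii)] {\it Finite-dimensional formulas} (Theorem \ref{C}). These exist only in the convex and concave cases, however many infima and suprema are allowed.
\end{enumerate}
The results are stated in \S2 and proved in \S3--\S6.

\section{Solution Formulas and Main Results}
Let $\Phi$ be a primitive of $\varphi$, and let $w=w[\Phi]$ be the Lipschitz viscosity solution of
\begin{equation}\label{HJ}
w_t+f(w_x)=0,\qquad w|_{t=0}=\Phi .
\end{equation}
Then $w_x\in I$, and $u=w_x$ is the entropy solution of \eqref{CL}--\eqref{ID}. See \cite{KR}; the passage from BV to $L^\infty$ data follows from the local contraction properties of the two problems. Denote by $\mathcal P(x,t)$ the set of Lipschitz paths $\gamma:[0,t]\to\R$ with $\gamma(t)=x$.

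\subsection{Flux functions with one inflection point}
Assume that $a\le0\le b$ and
\begin{equation}\label{cc}
f\in C^1(\R)\ \text{ is concave on } [a,0] \text{ and convex on } [0,b].
\end{equation}
Any other position of the inflection point, and the opposite order of convexity, reduce to \eqref{cc} by translating $u$ and reflecting $x$. Set $\Lambda=\max_I f'$ and
\[
L_+(\sigma)=\max_{0\le p\le b}\{p\sigma-f(p)\},\qquad L_-(\sigma)=\min_{a\le p\le0}\{p\sigma-f(p)\}.
\]
Let $f[p,q]=\frac{f(p)-f(q)}{p-q}$, with $f[p,p]=f'(p)$. Starting from $r_0=a$, define
\[
\sigma_n=\min_{0\le p\le b}f[p,r_{n-1}]\quad(n\text{ odd}),\qquad
\sigma_n=\min_{a\le p\le 0}f[p,r_{n-1}]\quad(n\text{ even}),
\]
and let $r_n$ be the minimum point closest to $0$. Let $\ell_n(p)=f(r_{n-1})+\sigma_n(p-r_{n-1})$ be the corresponding chord, and let $\varepsilon_n$ be the maximum of $|f-\ell_n|$ between $r_{n-1}$ and $r_n$. These quantities depend only on $f$ and $I$.

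\begin{Def}
Let $\mathcal P_n(x,t)$ be the set of $\gamma\in\mathcal P(x,t)$ with $\sigma_n\le\dot\gamma\le\Lambda$ a.e. Set $v_0(x,0)=\Phi(x)$, $v_0(x,t)=-\infty$ for $t>0$, and
\begin{align}
v_n(x,t)&=\inf_{\gamma\in\mathcal P_n(x,t)}\ \sup_{0\le\tau\le t}\Big\{v_{n-1}(\gamma(\tau),\tau)+\int_\tau^tL_+(\dot\gamma)\dd s\Big\}&& (n\text{ odd}),\label{odd}\\
v_n(x,t)&=\sup_{\gamma\in\mathcal P_n(x,t)}\ \inf_{0\le\tau\le t}\Big\{v_{n-1}(\gamma(\tau),\tau)+\int_\tau^tL_-(\dot\gamma)\dd s\Big\}&& (n\text{ even}).\label{even}
\end{align}
\end{Def}

\begin{The}[Formula across an inflection point]\label{A}
Let $f$ satisfy \eqref{cc}.
\begin{itemize}
\item[(i)] $\sum_n\varepsilon_n<\infty$, and $0\le(-1)^{n+1}(v_n-w)\le\varepsilon_nt$ for all $n\ge1$. In particular, the entropy solution is $u=\partial_x\lim_nv_n$.
\item[(ii)] Let $w$ be differentiable at $(x,t)$, $t>0$, and write $u(x,t)=w_x(x,t)$. Suppose that $n$ is odd and $u(x,t)>r_n$, or that $n\ge2$ is even and $u(x,t)<r_n$. Then $v_n(x,t)=w(x,t)$, and the outer extremum is attained by a concave path with
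\begin{equation}\label{LO}
\dot\gamma(t-)=f'(u(x,t)).
\end{equation}
If, in addition, $u$ is continuous at $(x,t)$ and $a<u(x,t)<b$, then every extremal path satisfies \eqref{LO}.
\item[(iii)] If $f$ is not affine on any nondegenerate subinterval of $I$ with endpoint $0$, then $r_n\to0$. Hence {\rm(ii)} applies, with a finite $n$, at almost every point where $u\ne0$.
\end{itemize}
\end{The}

\begin{Rem}
By Jensen's inequality, $v_1=\min_{\sigma_1\le\sigma\le\Lambda}\{\Phi(x-t\sigma)+tL_+(\sigma)\}$. If $f$ is convex on $I$, translate $u$ so that $a=0$. Then $r_1=\varepsilon_1=0$, and
\begin{equation}\label{conv}
w(x,t)=v_1(x,t)=\min_{c\in I}\big\{\Phi(x-tf'(c))+t\,(cf'(c)-f(c))\big\}.
\end{equation}
For $f\in C^2$, the expression in braces differs from $-E(c;x,t)$ by a term independent of $c$. Thus the formula of \cite{CCY} is the case $n=1$.
\end{Rem}

\begin{Exa}
For $f(u)=u^3$ and $I=[-M,M]$,
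\[
L_\pm(\sigma)=\pm2(\sigma/3)^{3/2}\ \text{ on }[0,3M^2],\qquad |r_n|=2^{-n}M,\qquad \sigma_n=3\cdot4^{-n}M^2 .
\]
The function $v_n$ is exact wherever $(-1)^{n+1}u>2^{-n}M$, and $|v_n-w|\le4\cdot8^{-n}M^3t$ everywhere.
\end{Exa}

\subsection{General flux functions}
Write $G^*(\sigma)=\sup_p\{p\sigma-G(p)\}$. Let $\mathcal G$ be the set of families $(G_s)_{s\ge0}$, piecewise constant in $s$, of convex Lipschitz functions on $\R$ with $G_s\ge f$ on $I$. Set $V_0(x,t)=\Phi(x)-t\max_If$ and
\begin{equation}\label{V}
V_n(x,t)=\sup_{G\in\mathcal G}\ \inf_{\gamma\in\mathcal P(x,t)}\ \sup_{0\le\tau\le t}\Big\{V_{n-1}(\gamma(\tau),\tau)+\int_\tau^tG_s^*(\dot\gamma(s))\dd s\Big\}.
\end{equation}
For a compact interval $J$, let $\breve f_J$ and $\hat f_J$ be the convex and concave envelopes of $f|_J$, and set
\[
\eta(J)=\min\big\{\max_J(f-\breve f_J),\ \max_J(\hat f_J-f)\big\}.
\]
Let $I'=[a-1,b+1]$ and $D=b-a+2$.

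\begin{The}[Formula for general flux functions]\label{B}
Let $f$ be locally Lipschitz. Then $V_n$ increases to $w$, so that $u=\partial_x\sup_nV_n$. If $f$ is convex or concave on $I$, then $V_1=w$. For any grid $a-1=p_0<\dots<p_m=b+1$ with $m\ge2$,
\begin{equation}\label{err}
0\le w-V_{2n}\le t\Big(\eta+\frac{D^2}{4}\Big(1-\frac{4\mu}{D^2}\Big)^n\operatorname{osc}_If\Big),
\end{equation}
where $\eta=\max_i\eta([p_{i-1},p_{i+1}])$ and $\mu=\min_i(p_{i+1}-p_i)(p_i-p_{i-1})$. Consequently, $w-V_n\le Cte_n$ for $n\ge2$, with $C=C(f,I)$, where
\begin{itemize}
\item[(i)] $e_n=(n^{-1}\log n)^{k/2}$ if $f\in C^{k-1,1}(I')$ with $k\in\{1,2,3\}${\rm;}
\item[(ii)] $e_n=(n^{-1}\log n)^{3}$ if $f\in C^{2,1}(I')$ changes convexity finitely many times{\rm;}
\item[(iii)] $e_n=e^{-n/C}$ if $f$ is convex or concave near each point of $I'$, for example if $f$ is polygonal.
\end{itemize}
\end{The}

\subsection{Finite-dimensional formulas}
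\begin{Def}\label{fin}
A finite formula at $(x,t)$ is an identity
\begin{equation}\label{ff}
w[\Phi](x,t)=\mathop{\mathsf Q_1}_{z_1\in[0,1]}\cdots\mathop{\mathsf Q_d}_{z_d\in[0,1]}
K\Big(z,\big(\Phi(y_j(z)),\Phi'(y_j(z))\big)_{1\le j\le m}\Big)
\end{equation}
valid for all $\Phi\in C^\infty(\R)$ with $\Phi'\in I$. Here $d$ and $m$ are finite, each $\mathsf Q_i$ is $\inf$ or $\sup$, and the functions $y_j$ and $K$ are H\"older continuous on bounded sets. All of these may depend on $f$, $I$, $x$, and $t$, but not on $\Phi$.
\end{Def}

\begin{The}[Necessary and sufficient condition for a finite formula]\label{C}
Let $f\in C^2(\R)$, $a<b$, $x\in\R$, and $t>0$. A finite formula at $(x,t)$ exists if and only if $f$ is convex or concave on $I$.
\end{The}

\begin{Rem}
Some modulus of continuity is needed in Definition \ref{fin}. If $R$ is $t$ times the Lipschitz constant of $f|_I$, then
\[
w[\Phi](x,t)=\min_\Psi\max_{|y-x|\le R}\big\{w[\Psi](x,t)+\Phi(y)-\Psi(y)\big\},
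\]
where $\Psi$ runs over the functions on $[x-R,x+R]$ with $\Psi(x)=0$ and $\Psi'\in I$. This compact convex set is a continuous image of $[0,1]$. Hence a useless formula \eqref{ff} with a merely continuous $K$ always exists.
\end{Rem}

\noindent{\bf Comparison with the previous results.}
The tangency construction of the states $r_n$ and the convexity of backward characteristics under \eqref{cc} are classical; see Dafermos \cite{Da}. What is new in Theorem \ref{A} is an explicit formula that is exact after finitely many stages, for $L^\infty$ data.

The recursion \eqref{V} is a variant of the programmed iterations of Subbotin--Chentsov \cite{SC}, so its convergence is to be expected. The contribution of Theorem \ref{B} is the bound \eqref{err}. For comparison, the general bound for monotone schemes with $n$ time steps is $O(n^{-1/2})$ \cite{So}, although one stage of \eqref{V} is a richer object than one time step. Our proof uses the idea of a guide from \cite{KS}.

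Theorem \ref{C} uses the contact configuration studied by Roos \cite{Ro}, who traces it to Chenciner. Her theorem excludes selections from the classical characteristics, whereas \eqref{ff} need not be related to characteristics at all. The translation of alternating quantifiers into circuits comes from \cite{FSS}.

We also note what is not proved. With two or more inflection points, we obtain the solution only as the limit in Theorem \ref{B}, and we do not claim that the rates are optimal. Theorem \ref{C} does not exclude formulas containing weighted integrals of $\varphi$.

\section{Two Lemmas on Backward Paths}
We use the following standard facts \cite{BE,CEL}.
\begin{itemize}
\item[(H1)] The comparison principle holds for Lipschitz viscosity sub- and supersolutions of \eqref{HJ}. In particular, $\Phi\mapsto w[\Phi]$ is a contraction in the uniform norm.
\item[(H2)] A maximum of subsolutions is a subsolution, and a viscosity inequality holds classically at every point of differentiability.
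\item[(H3)] For a convex Lipschitz Hamiltonian $G$, the solution is $\min_\sigma\{\Phi(x-t\sigma)+tG^*(\sigma)\}$. For a concave Lipschitz Hamiltonian $H$, it is $\max_\sigma\{\Phi(x-t\sigma)+tH_*(\sigma)\}$, where $H_*(\sigma)=\inf_p\{p\sigma-H(p)\}$.
\end{itemize}
Every test function touching $w$ has its $x$-derivative in $I$. Hence $w$ is a supersolution for any Hamiltonian lying above $f$ on $I$, and a subsolution for any Hamiltonian lying below $f$ on $I$. In this section, $G$ is convex and Lipschitz on $\R$.

\begin{Lem}\label{guide}
If $G\ge f$ on $I$, then there exists $\gamma\in\mathcal P(x,t)$ such that
\begin{equation}\label{cal}
w(\gamma(\tau),\tau)+\int_\tau^tG^*(\dot\gamma)\dd s\le w(x,t)\qquad\text{for all }\tau\in[0,t].
\end{equation}
\end{Lem}
\begin{proof}
By (H1) and (H3), $w(y,s)\ge\min_\sigma\{w(y-\delta\sigma,s-\delta)+\delta G^*(\sigma)\}$ for $0<\delta\le s$. Iterating with $\delta=2^{-k}t$ gives a polygonal path that satisfies \eqref{cal} at its vertices. Its velocities lie in the bounded set $\{G^*<\infty\}$. A subsequence of these paths converges uniformly. By the lower semicontinuity of the integral, the limit satisfies \eqref{cal} at all dyadic times, and hence at all times.
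\end{proof}

\begin{Lem}\label{along}
Let $W$ be Lipschitz, with $W_t+G(W_x)\le0$ a.e. in an open set $\Omega$. If $\gamma\in\mathcal P(x,t)$ and $(\gamma(s),s)\in\Omega$ for $\tau<s<t$, then
\[
W(x,t)\le W(\gamma(\tau),\tau)+\int_\tau^tG^*(\dot\gamma)\dd s .
\]
\end{Lem}
\begin{proof}
By Jensen's inequality, the mollifications $W^\delta$ satisfy the same differential inequality near any compact subarc when $\delta$ is small. On that subarc, $\frac{\rm d}{{\rm d}s}W^\delta(\gamma(s),s)\le\dot\gamma W^\delta_x-G(W^\delta_x)\le G^*(\dot\gamma)$. Integrate, let $\delta\to0$, and exhaust $(\tau,t)$.
\end{proof}

\section{Proof of the Formula across an Inflection Point}
Assume \eqref{cc}. We call $\gamma\in\mathcal P(x,t)$ {\it calibrated} if it satisfies \eqref{cal} with $L_+$ in place of $G^*$. The main point is that calibrated paths can be chosen concave, so that their speeds do not fall below the terminal speed.

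\begin{Lem}\label{concave}
If $w$ is differentiable at $(x,t)$, $t>0$, and $p=w_x(x,t)\ge0$, then there is a concave calibrated path with $\dot\gamma(t-)=f'(p)$ and $f'(p)\le\dot\gamma\le f'(b)$.
\end{Lem}
\begin{proof}
The proof has three steps.

\step{1} Let $G$ equal $f$ on $[0,b]$, extended by its tangent lines at $0$ and $b$. Then $G\in C^1$ is convex and $G\ge f$ on $I$. Moreover, $G^*=L_+$ on $[f'(0),f'(b)]$ and $G^*=\infty$ elsewhere. Lemma \ref{guide} gives a calibrated path $\gamma$ with speeds in this interval. Its least concave majorant $\hat\gamma\in\mathcal P(x,t)$ has speeds in the same interval.

Whenever $\hat\gamma(\tau)=\gamma(\tau)$, Jensen's inequality on each component of $\{\gamma<\hat\gamma\}$ gives
\begin{equation}\label{jen}
\int_\tau^tL_+(\dot{\hat\gamma})\dd s\le\int_\tau^tL_+(\dot\gamma)\dd s .
\end{equation}
Thus $\hat\gamma$ satisfies \eqref{cal} at such times.

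\step{2} Let $(s_1,s_2)$ be a component of $\{\gamma<\hat\gamma\}$. On it, $\hat\gamma$ has a constant speed $f'(c)$ with $c\in[0,b]$. Set
\[
\pi(y,s)=w(x,t)-\int_{s_2}^tL_+(\dot\gamma)\dd s'+c\,(y-\gamma(s_2))-f(c)(s-s_2).
\]
Since $L_+(\sigma)\ge c\sigma-f(c)$, calibration gives $w\le\pi$ along $\gamma$ for $s\in[s_1,s_2]$. We claim that $w\le\pi$ along $\hat\gamma$ as well.

For $\delta>0$, let $\rho(\xi)=(b+1)\sqrt{\max(\xi,0)^2+\delta^2}$, and consider
\[
\Psi=w-\pi-\rho(y-\hat\gamma(s))-\frac{\delta}{s_2-s}\qquad\text{on }\{s_1\le s<s_2,\ y\ge\gamma(s)\}.
\]
On this set, $w-\pi\le b\,(y-\gamma(s))$. Hence $\Psi\le0$ on $y=\gamma(s)$ and on $s=s_1$, and $\Psi\to-\infty$ as $y\to\infty$ or $s\to s_2$. A positive supremum would therefore be attained in the interior. At that point $q=c+\rho'$ lies in $I$, and so in $[c,b]$. The subsolution inequality reads
\[
f(q)-f(c)-f'(c)(q-c)+\delta(s_2-s)^{-2}\le0,
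\]
which contradicts the convexity of $f$ on $[0,b]$. Thus $\Psi\le0$, and the claim follows as $\delta\to0$.

Since $L_+(f'(c))=cf'(c)-f(c)$, the claim and \eqref{jen} at $\tau=s_2$ show that $\hat\gamma$ satisfies \eqref{cal} on $(s_1,s_2)$. Hence $\hat\gamma$ is calibrated.

\step{3} Let $\sigma=\dot{\hat\gamma}(t-)$. Divide \eqref{cal} by $t-\tau$ and let $\tau\to t$. Since $w_t(x,t)=-f(p)$, we get $G^*(\sigma)\le p\sigma-G(p)$. Therefore $\sigma=G'(p)=f'(p)$. Concavity gives $\dot{\hat\gamma}\ge\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The substitution $w\to-w$, $f(p)\to-f(-p)$ preserves \eqref{cc} and all speeds. It turns \eqref{even} into \eqref{odd}. It therefore suffices to carry out each argument for odd $n$. We proceed in five steps.

\step{1} {\it The chords.} By definition, $f\ge\ell_n$ on $[0,b]$, with equality at $r_n$. The function $f-\ell_n$ is concave on $[a,0]$, zero at $r_{n-1}$, and nonnegative at $0$. Hence it is nonnegative on $[r_{n-1},0]$ and nonpositive on $[a,r_{n-1}]$. (If $r_{n-1}=0$, then $\ell_n$ is the tangent at $0$, and the same conclusion holds.)

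Let $G_n$ equal $\ell_n$ on $(-\infty,r_n]$, equal $f$ on $[r_n,b]$, and have slope $\Lambda$ on $[b,\infty)$. Then $G_n$ is convex, $G_n^*=L_+$ on $[\sigma_n,\Lambda]$, and $G_n^*=\infty$ elsewhere. Furthermore,
\begin{equation}\label{Gn}
G_n\le f\ \text{ on }[r_{n-1},b],\qquad f\le G_n+\varepsilon_n\ \text{ on }I .
\end{equation}

Next, $\sigma_{n+1}\le f[r_{n-1},r_n]=\sigma_n$. For $p\in[r_{n-1},0]$, the inequality $f[p,r_n]\ge\sigma_{n+1}$ gives $f(p)-\ell_n(p)\le(\sigma_n-\sigma_{n+1})(r_n-p)$. On $[0,r_n]$, the convex function $f-\ell_n$ is at most its value at $0$. Thus
\[
\varepsilon_n\le(b-a)(\sigma_n-\sigma_{n+1}),
\]
and $\sum\varepsilon_n<\infty$ because $\sigma_n\ge\min_If'$. If $r_n\ge\delta>0$ for infinitely many $n$, then $f$ is a uniform limit of affine functions on $[0,\delta]$, and so is affine there. This proves that $r_n\to0$ in (iii).

\step{2} {\it The induction.} For odd $n$, let $Z_n$ be the union of $\{t=0\}$ and the closure of the set of differentiability points of $w$ at which $w_x>r_n$. For even $n$, use $w_x<r_n$ instead. We prove by induction that
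\begin{equation}\label{ind}
0\le(-1)^{n+1}(v_n-w)\le\varepsilon_nt,\qquad v_n=w\ \text{ on }Z_n .
\end{equation}
For odd $n$, we use only that $v_{n-1}\le w$, with equality on $Z_{n-1}$. This holds for $n=1$, since $Z_0=\{t=0\}$.

\step{3} {\it The two inequalities.} Outside $Z_{n-1}$, we have $w_x\ge r_{n-1}$ a.e., so that $w_t+G_n(w_x)\le0$ a.e. by \eqref{Gn}. Given $\gamma\in\mathcal P_n(x,t)$, let $\tau$ be the last time at which $(\gamma(\tau),\tau)\in Z_{n-1}$. By Lemma \ref{along}, for $\tau\le s\le t$,
\begin{equation}\label{low}
w(\gamma(s),s)+\int_s^tL_+(\dot\gamma)\dd s'\le v_{n-1}(\gamma(\tau),\tau)+\int_\tau^tL_+(\dot\gamma)\dd s' .
\end{equation}
Taking $s=t$ gives $v_n\ge w$.

Now apply Lemma \ref{guide} to $G_n+\varepsilon_n$. The resulting path belongs to $\mathcal P_n(x,t)$. Since $v_{n-1}\le w$, it gives $v_n\le w+\varepsilon_nt$.

\step{4} {\it Exactness.} If $\mathcal P_n(x,t)$ contains a calibrated path, then $v_n(x,t)\le w(x,t)$. Equality then holds by Step 3, and that path is extremal. The set of such points $(x,t)$ is closed, by the Arzel\`a--Ascoli theorem and lower semicontinuity.

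Suppose that $w$ is differentiable at $(x,t)$ and $p=w_x(x,t)>r_n$. Then $r_n<b$, and so $f'(p)\ge f'(r_n)\ge\sigma_n$. Hence the path of Lemma \ref{concave} belongs to $\mathcal P_n(x,t)$. This completes the proof of \eqref{ind}, and proves (i), (iii), and the first part of (ii).

\step{5} {\it Extremal paths.} Suppose in addition that $u$ is continuous at $(x,t)$ and $p<b$. Then $(x,t)\notin Z_{n-1}$, so that $\tau<t$ in \eqref{low}. For an extremal path, the right side of \eqref{low} is at most $w(x,t)$. By Jensen's inequality, every limit point $\sigma$ of $(x-\gamma(s))/(t-s)$ as $s\to t$ satisfies $L_+(\sigma)\le p\sigma-f(p)$. Since $0<p<b$, this forces $\sigma=f'(p)$, which is \eqref{LO}.
\end{proof}

\section{Proof of the Formula for General Flux Functions}
Fix $T>0$ and a grid as in Theorem \ref{B}. In this section, $\Lambda$ is the Lipschitz constant of $f$ on $I'$. Taking $\tau=t$ in \eqref{V} shows that $V_n\ge V_{n-1}$. Also, $V_n(\cdot,0)=\Phi$.

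Set $\tilde w=w-\eta t$, which solves \eqref{HJ} with the Hamiltonian $f+\eta$. For a convex Lipschitz function $\psi\le0$ on $I'$, define
\[
\psi^*(h)=\max_{p\in I'}\{ph-\psi(p)\},\qquad W^\psi(x,t)=\max_{h\in\R}\{\tilde w(x+h,t)-\psi^*(h)\}.
\]
The maximum is attained because $w_x\in I$ and $I$ lies in the interior of $I'$. The function $W^\psi$ is Lipschitz and increases with $\psi$. Taking $h=0$ for the lower bound, and writing $\tilde w(x+h,t)-\tilde w(x,t)=ph$ with $p\in I$ for the upper bound, we obtain
\begin{equation}\label{Wb}
\tilde w+\min_{I'}\psi\le W^\psi\le\tilde w+\max_I\psi .
\end{equation}

\begin{Lem}\label{chord}
Partition $I'$ into finitely many intervals $J$ with $\eta(J)\le\eta$, and let $\chi$ be the piecewise linear interpolant of $\psi$ for this partition. If $V_{n-1}\ge W^\psi$ on $\R\times[0,T]$, then $V_n\ge W^\chi$ there.
\end{Lem}
\begin{proof}
We divide the proof into three steps.

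\step{1} For a cell $J=[p^-,p^+]$, let $O_J$ be the open interval $(\psi'(p^-+),\psi'(p^+-))$, which may be empty. These intervals are disjoint. Outside their union, the maximum defining $\psi^*$ is attained at a node, so that $\chi^*=\psi^*$. On $O_J$, we have $\chi^*(h)=\max_\pm\{p^\pm h-\psi(p^\pm)\}$, so that the slopes of $\chi^*$ lie in $J$.

Fix $(x,t)$ with $0<t\le T$, and a maximum point $h_0$ in the definition of $W^\chi(x,t)$. If $h_0$ lies in no $O_J$, then $W^\chi\le W^\psi\le V_{n-1}\le V_n$ at $(x,t)$. Assume therefore that $h_0\in O_J$. Note that $W^\chi(\cdot,0)\le\Phi=V_{n-1}(\cdot,0)$ by \eqref{Wb}.

\step{2} {\it The case $f-\breve f_J\le\eta$ on $J$.} Set $G(p)=\min_{q\in J}\{\breve f_J(q)+\eta+\Lambda|p-q|\}$. Then $G$ is convex, $G\ge f$ on $I'$, and $G\le f+\eta$ on $J$. The function
\[
W(y,s)=\max_{h\in\overline{O_J}}\{\tilde w(y+h,s)-\chi^*(h)\}
\]
equals $W^\chi$ at $(x,t)$. By (H2), it satisfies $W_s+f(W_y)+\eta\le0$ a.e.

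On the open set $\Omega=\{s>0,\ W>W^\psi\}$, every maximum point $h$ lies in $O_J$. Hence $W$ is touched from below at $(y,s)$ by the function $y'\mapsto\tilde w(y+h,s)-\chi^*(y+h-y')$, whose slopes near $y$ lie in $J$. It follows that $W_y\in J$ and $W_s+G(W_y)\le0$ a.e. in $\Omega$.

Given $\gamma\in\mathcal P(x,t)$, let $\tau$ be the last time at which $(\gamma(\tau),\tau)\notin\Omega$. At that point $W\le V_{n-1}$. Lemma \ref{along} now gives $V_n(x,t)\ge W(x,t)$.

\step{3} {\it The case $\hat f_J-f\le\eta$ on $J$.} The function $H(p)=\max_{q\in J}\{\hat f_J(q)-\Lambda|p-q|\}$ is concave, and $H\le f+\eta$ on $I'$. Moreover, $H_*(\sigma)=\min_{q\in J}\{q\sigma-f(q)\}$ for $|\sigma|\le\Lambda$, and $H_*=-\infty$ elsewhere.

Apply (H1) and (H3) with the time step $\delta=t/k$. This gives a polygonal path $\Gamma\in\mathcal P(x+h_0,t)$ with $|\dot\Gamma|\le\Lambda$ such that
\begin{equation}\label{Gam}
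\tilde w(x+h_0,t)\le\tilde w(\Gamma(\tau),\tau)+\int_\tau^tH_*(\dot\Gamma)\dd s+C\delta\qquad\text{for all }\tau\in[0,t].
\end{equation}
Set $G_s(p)=p\dot\Gamma(s)-H_*(\dot\Gamma(s))+2\Lambda\operatorname{dist}(p,J)$. This family belongs to $\mathcal G$, and
\begin{equation}\label{Gs}
G_s^*(\sigma)\ge H_*(\dot\Gamma(s))+\max_{p\in J}p\,(\sigma-\dot\Gamma(s)).
\end{equation}

Given $\gamma\in\mathcal P(x,t)$, let $h=\Gamma-\gamma$, so that $h(t)=h_0$. Let $\tau$ be the last time at which $h\notin O_J$, or $\tau=0$ if there is no such time. Almost everywhere on $(\tau,t)$, we have $-\frac{\rm d}{{\rm d}s}\chi^*(h)\le\max_{p\in J}p(\dot\gamma-\dot\Gamma)$. Together with \eqref{Gam}--\eqref{Gs}, this yields
\[
W^\chi(x,t)\le\big[\tilde w(\Gamma(\tau),\tau)-\chi^*(h(\tau))\big]+\int_\tau^tG_s^*(\dot\gamma)\dd s+C\delta .
\]
If $\tau>0$, then $\chi^*=\psi^*$ at $h(\tau)$, and the bracket is at most $W^\psi(\gamma(\tau),\tau)$. If $\tau=0$, the bracket is at most $W^\chi(\gamma(0),0)$. In both cases it is at most $V_{n-1}(\gamma(\tau),\tau)$. Letting $\delta\to0$ completes the proof.
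\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The proof has three steps.

\step{1} Since $w_t=-f(w_x)$, we have $V_0\le w$. Given $G\in\mathcal G$, concatenate the paths of Lemma \ref{guide} over the time intervals on which $G_s$ is constant. This shows that $V_{n-1}\le w$ implies $V_n\le w$.

If $f$ is convex on $I$, choose $\tau=0$ and let $G$ be a convex Lipschitz extension of $f|_I$. If $f$ is concave on $I$, choose $\tau=0$ and let $G$ run over the affine majorants of $f|_I$. In both cases, (H3) gives $V_1\ge w$.

\step{2} For $\lambda\ge0$, let $\psi_\lambda(p)=-\lambda(p-p_0)(p_m-p)$, and set $\theta=1-4\mu/D^2\in[0,1)$. Suppose that $V_j\ge W^{\psi_\lambda}$ on $\R\times[0,T]$. Apply Lemma \ref{chord} first with the even-indexed nodes and then with the odd-indexed nodes, including both endpoints each time.

At an interior odd node $p_i$, the first interpolant has the value
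\[
\psi_\lambda(p_i)+\lambda(p_{i+1}-p_i)(p_i-p_{i-1})\ge\psi_\lambda(p_i)+\lambda\mu\ge\psi_{\theta\lambda}(p_i).
\]
By the convexity of $\psi_{\theta\lambda}$, the second interpolant lies above $\psi_{\theta\lambda}$ on all of $I'$. Hence $V_{j+2}\ge W^{\psi_{\theta\lambda}}$.

For $\lambda=T\operatorname{osc}_If$, we have $\psi_\lambda\le-\lambda$ on $I$. By \eqref{Wb}, $W^{\psi_\lambda}\le w-\lambda\le V_0$ for $t\le T$. By induction and \eqref{Wb},
\[
V_{2n}\ge w-\eta t-\theta^n\lambda D^2/4\qquad\text{for }t\le T.
\]
Taking $T=t$ gives \eqref{err}.

\step{3} For a uniform grid of mesh $\delta$, we have $\mu=\delta^2$. If $f\in C^{k-1,1}$ with $k\le3$, then $\eta=O(\delta^k)$, because every polynomial of degree at most two is convex or concave. Choosing $\delta^2$ comparable to a large multiple of $n^{-1}\log n$ gives (i). The case $k=1$ shows that $V_n\to w$.

For (ii), take the interior nodes $c_j\pm\delta$, where the $c_j$ are the points at which $f$ changes convexity. Since $f''(c_j)=0$, we have $\eta=O(\delta^3)$, while $\mu\ge\delta/C$. Choose $\delta$ to be a large multiple of $n^{-1}\log n$. For (iii), a fixed fine grid has $\eta=0$.
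\end{proof}

\section{Non-Existence of Finite Formulas}
If $f$ is convex on $I$, then \eqref{conv} is a finite formula. If $f$ is concave, the same expression holds with $\max$ in place of $\min$. For the converse, we show that a contact discontinuity averages the initial data, whereas a finite formula cannot do so. The second fact rests on the following result.

\begin{The}[Furst--Saxe--Sipser \cite{FSS}; see also \cite{Ha}]\label{AC}
There is no family of circuits of bounded depth and of size polynomial in $N$, built from AND and OR gates of arbitrary fan-in and the inputs $\xi_i$ and $1-\xi_i$, that decides whether $\xi_1+\dots+\xi_N>N/2$ for all large odd $N$ and all $\xi\in\{0,1\}^N$.
\end{The}

\begin{proof}[Proof of Theorem \ref{C}]
Let $f\in C^2$ be neither convex nor concave on $I$, and suppose that a finite formula exists. By translation and the scaling $w\to\lambda^{-1}w(\lambda x,\lambda t)$, a finite formula then exists at every point with $t>0$. The substitution $w(x,t)\to-w(-x,t)$ changes $f$ into $-f$ and preserves finite formulas. We may therefore assume that
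\[
f''(\alpha)<0<f''(\beta)\qquad\text{for some }a<\alpha<\beta<b.
\]
The rest of the proof is divided into five steps.

\step{1} {\it A family of contact discontinuities.} Let $r$ be a minimum point of $f'$ on $[\alpha,\beta]$. Then $f'(r)<\min\{f'(\alpha),f'(\beta)\}$. By Sard's theorem, we can choose a regular value $\sigma$ of $f'$ with
\[
f'(r)<\sigma<f'(\alpha),\qquad (\sigma-f'(r))(\beta-\alpha)<\int_r^\beta(f'(p)-f'(r))\dd p .
\]
The function $F(p)=f(p)-\sigma p$ has finitely many critical points in $[\alpha,\beta]$, all nondegenerate. It has a local maximum in $(\alpha,r)$, and $F<F(\beta)$ on $[\alpha,r]$.

Let $q_0$ be the last local maximum point of $F$ in $(\alpha,\beta)$ with $F(q_0)<F(\beta)$. Let $p_0\in(q_0,\beta)$ be the first point with $F(p_0)=F(q_0)$. Then $F'(p_0)>0$, since otherwise $p_0$ would be a later such local maximum point.

By the implicit function theorem, there exist $q_1>q_0$ and a $C^1$ function $P$ on $[q_0,q_1]$, with $P(q_0)=p_0$ and $P(q)>q$, such that
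\begin{equation}\label{P}
f(P)=f(q)+f'(q)(P-q),\qquad P'=\frac{f''(q)(P-q)}{A(q)}<0,
\end{equation}
where $f''(q)<0$ and $A(q):=f'(P(q))-f'(q)>0$. If $q_1$ is close to $q_0$, the graph of $f$ lies below its chord on each $[q,P(q)]$. This follows from concavity near $q$, from transversality near $P(q)$, and from continuity elsewhere. Put $p_1=P(q_1)$.

\step{2} {\it Explicit solutions.} Let $k\in C^2[p_1,p_0]$ satisfy $k(p_0)=k'(p_0)=0$ and $\frac12\le-k''\le\frac32$. Consider the data
\begin{equation}\label{data}
\Phi(y)=\max_{p_1\le p\le p_0}\{py+k(p)\}\ \text{ for }y\le0,\qquad \Phi(y)=q_0y\ \text{ for }y\ge0 .
\end{equation}
Define $\kappa$ and $T$ on $[q_0,q_1]$ by
\begin{equation}\label{ode}
(P-q)\kappa'=k(P)-\kappa,\quad \kappa(q_0)=0,\qquad T=\frac{k'(P)-\kappa'}{A}.
\end{equation}
Differentiating these relations and using \eqref{P}, we find
\begin{equation}\label{id}
\kappa''=Tf''(q),\qquad AT'=|P'|\big(Tf''(P)-k''(P)\big),\qquad T(q_0)=0 .
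\end{equation}
Fix $t_*>0$ with $t_*\max_I|f''|\le\frac14$. As long as $|T|\le t_*$, the derivative $T'$ is bounded below by a positive constant independent of $k$ and $t_*$. We may thus take $t_*$ so small, independently of $k$, that $T$ increases from $0$ to $t_*$ before $q$ reaches $q_1$.

Let $Q=Q(t)$, $0\le t\le t_*$, be the inverse function of $T$, and set
\[
X(t)=tf'(Q)-\kappa'(Q)=tf'(P(Q))-k'(P(Q)).
\]
We claim that, for $0\le t\le t_*$,
\begin{equation}\label{sol}
w[\Phi](x,t)=\begin{cases}
\displaystyle\max_{p_1\le p\le p_0}\{px-tf(p)+k(p)\}&\text{if }x\le X(t),\\[2mm]
\displaystyle\min_{q_0\le q\le Q(t)}\{qx-tf(q)+\kappa(q)\}&\text{if }x\ge X(t).
\end{cases}
\end{equation}
The first expression in braces is strictly concave in $p$. The second is strictly convex in $q$, since its second derivative is $(T(q)-t)f''(q)$. Its derivative at $q=Q(t)$ is $x-X(t)$, so the upper constraint is inactive for $x>X(t)$. Hence the extremal points are unique, and the right side of \eqref{sol} is a $C^1$ solution on each side of the curve.

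On the curve, the extremal points are $P(Q)$ and $Q$. By \eqref{P} and \eqref{ode}, the two values differ by $k(P)-\kappa-(P-Q)\kappa'=0$. At a point of the curve, the subdifferential is empty, and the superdifferential is the segment joining the two one-sided gradients. The subsolution inequality holds on this segment because $f$ lies below its chord on $[Q,P(Q)]$. The initial values are \eqref{data}, and so \eqref{sol} follows.

\step{3} {\it The solution counts.} Take $k_0(p)=-\frac12(p-p_0)^2$, with the associated functions $\kappa_0$ and $T_0$. Define $q_*=Q_0(t_*/2)$ and $x_*=t_*f'(q_*)-\kappa_0'(q_*)$. The function $S_0(q)=qx_*-t_*f(q)+\kappa_0(q)$ satisfies $S_0'(q_*)=0$ and $S_0''(q_*)>0$. Solving the linear equation in \eqref{ode} and changing variables to $p=P(q)$, we obtain
\[
\kappa(q_*)=\int_{P(q_*)}^{p_0}k(p)\varrho(p)\dd p,
\]
where $\varrho$ is continuous, positive, and independent of $k$.

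Split $[P(q_*),p_0]$ into $N$ equal intervals $J_i$. Choose smooth functions $\chi_i$, compactly supported in the interior of $J_i$, with $\int\chi_i\varrho\dd p=1/N$ and $|\chi_i^{(j)}|\le CN^j$ for $j\le2$. For $\xi\in\{0,1\}^N$, set
\[
k_\xi=k_0+N^{-3}\sum_i\xi_i\chi_i .
\]
For large $N$, the function $k_\xi$ is admissible in Step 2. Denote the associated objects by the subscript $\xi$. By \eqref{ode}, uniformly in $\xi$,
\[
\|\kappa_\xi-\kappa_0\|_{C^1}=O(N^{-3}),\qquad\|T_\xi-T_0\|_{C^0}=O(N^{-2}).
\]
Thus $S_\xi=S_0+\kappa_\xi-\kappa_0$ has a critical point $q_\xi=q_*+O(N^{-3})$, and $q_0<q_\xi<Q_\xi(t_*)$. It follows that $x_*>X_\xi(t_*)$ and that $q_\xi$ is the minimum point in \eqref{sol}. Therefore
\begin{equation}\label{count}
w[\Phi_\xi](x_*,t_*)=S_\xi(q_\xi)=S_0(q_*)+N^{-4}\sum_i\xi_i+O(N^{-6}).
\end{equation}

\step{4} {\it Locality of the data.} We have $k_\xi'=k_0'$ at the endpoints of every $J_i$. Hence, for $y\in-k_0'(J_i)$, the maximum point in \eqref{data} lies in $J_i$, and $\Phi_\xi(y)$ depends only on $\xi_i$. For all other $y$, it does not depend on $\xi$.

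Let $\tilde\Phi_\xi$ be the mollification of $\Phi_\xi$ at the scale $N^{-6}$. Then $\tilde\Phi_\xi'\in I$ and $|\tilde\Phi_\xi''|\le CN^6$. For each $y$, the pair $(\tilde\Phi_\xi(y),\tilde\Phi_\xi'(y))$ depends on at most two of the $\xi_i$. By (H1), the expansion \eqref{count} also holds for $\tilde\Phi_\xi$.

\step{5} {\it The contradiction.} Insert $\tilde\Phi_\xi$ into the formula \eqref{ff} at $(x_*,t_*)$, and call the resulting kernel $K_\xi(z)$. The arguments of $K$ stay in a bounded set independent of $N$ and $\xi$. Hence $K_\xi$ is H\"older continuous, with a fixed exponent and with constant $O(N^6)$.

Restrict each $z_i$ to a grid of mesh $N^{-B}$, where $B$ is a large fixed integer. This changes the right side of \eqref{ff} by $O(N^{-6})$. By \eqref{count}, for large odd $N$, the discretized value exceeds $\vartheta:=S_0(q_*)+\frac12N^{-3}$ if and only if $\sum_i\xi_i>N/2$.

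A maximum exceeds $\vartheta$ when some entry does, and a minimum exceeds $\vartheta$ when every entry does. The $d$ operations in \eqref{ff} thus become $d$ layers of OR and AND gates. For each grid point $z$, the condition $K_\xi(z)>\vartheta$ involves at most $2m$ of the $\xi_i$, so it is an OR of ANDs of bounded size. We have obtained circuits of depth $d+2$ and size $O(N^{Bd})$ that decide whether $\sum_i\xi_i>N/2$. This contradicts Theorem \ref{AC}.
\end{proof}

\end{document}
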